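\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Sponges with zero critical Hausdorff measure]{On the vanishing of the critical Hausdorff measure for some self-affine sponges}
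\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$ be a self-affine set of Bara\'nski type and let $\gamma$ be its Hausdorff dimension. When $d=2$, Qiu and Wang proved that $\calH^\gamma(K)>0$, and they left the case $d\ge3$ open. We show that positivity fails for every $d\ge3$; in $\R^3$ four maps suffice. For a family of such sponges we find the exact threshold. With respect to the gauge function
$r^\gamma\exp\big(\tau(\log\frac1r)^{1/5}(\log\log\frac1r)^{2/5}\big)$,
the Hausdorff measure is zero if $\tau<\tau_*$ and is not $\sigma$-finite if $\tau>\tau_*$, where $\tau_*>0$ is explicit. We also prove that no gauge function gives these sponges positive and finite measure.
\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff dimension of a set is the exponent at which its Hausdorff measures drop from infinity to zero; see \cite{Falconer,Mattila} for background. It says nothing about the measure at that exponent. This \emph{critical} measure is positive and finite for self-similar sets with the open set condition \cite{Hutchinson}. For self-affine sets built on a rectangular grid it is often infinite, but in the classes recalled below one always has
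\begin{equation}\label{eq:A}\tag{A}
	\calH^{\dimH K}(K)>0.
\end{equation}
In this paper we ask whether \eqref{eq:A} holds for all sets of the following kind. For each of the $d$ coordinates, fix a finite family of closed proper subintervals of $[0,1]$ with disjoint interiors. Select some of the boxes formed by taking one interval from each family. Each selected box is the image of $[0,1]^d$ under an affine map whose linear part is diagonal with positive entries. The attractor of these maps is called a \emph{Bara\'nski carpet} if $d=2$ and a \emph{Bara\'nski sponge} if $d\ge3$ \cite{Baranski,DasSimmons}. If every family cuts $[0,1]$ into equal parts, we get the Bedford-McMullen carpets and sponges.

A \emph{gauge function} is a continuous increasing function $\varphi\colon[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. We write $\calH^\varphi$ for the associated Hausdorff measure in the Euclidean metric. Along with \eqref{eq:A} we consider the condition
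\begin{equation}\label{eq:B}\tag{B}
	0<\calH^\varphi(K)<\infty\quad\text{for some gauge function }\varphi.
\end{equation}

The problem goes back to McMullen \cite{McMullen}, who computed the dimensions of Bedford-McMullen carpets independently of Bedford \cite{Bedford}. He observed that the critical measure is positive and finite when the fibres are uniform, and asked what happens otherwise. Peres \cite{Peres} showed that it is then infinite. Lalley and Gatzouras \cite{LalleyGatzouras} characterized positive and finite critical measure for a larger class of carpets. Z.~Feng \cite{Feng} studied \eqref{eq:B} for the affine-invariant sets of Kenyon and Peres \cite{KenyonPeres} under weak specification, a class which contains all Bedford-McMullen sponges. He proved that the critical measure is positive and finite if the Hausdorff and box dimensions agree. Qiu and Wang \cite{QiuWang2} recently proved that it is infinite otherwise, so \eqref{eq:A} holds throughout that class. In \cite{QiuWang1} the same authors established a dichotomy for Bara\'nski carpets: the critical measure is either positive and finite, or infinite. They left open how this extends to Bara\'nski sponges. Self-similar and self-affine sets which violate \eqref{eq:A} are known \cite{PSS,BKY}. Those examples rely on overlaps between the pieces or their projections, which the grid structure excludes.

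We answer the question of Qiu and Wang by showing that the dichotomy fails in $\R^3$. Take positive integers $N,M$ and real numbers $a,b,c$ such that
\begin{equation}\label{eq:hyp}
	0<b<a<c<\frac12,\qquad Na+Mb<1,\qquad \frac{\log N}{\log(1/a)}<\frac{\log M}{\log(1/b)}.
\end{equation}
Choose $N+M$ pairwise disjoint closed subintervals of $[0,1]$, of which $N$ have length $a$ and $M$ have length $b$. Denote these two families by $\calI_{+1}$ and $\calI_{-1}$. Put $H_{+1}=[0,c]$ and $H_{-1}=[1-c,1]$. Let $K$ be the Bara\'nski sponge generated by the $2NM$ disjoint boxes
\begin{equation}\label{eq:boxes}
	I\times I'\times H_\sigma,\qquad \sigma\in\{-1,+1\},\quad I\in\calI_\sigma,\quad I'\in\calI_{-\sigma}.
\end{equation}
Write
\[
	\chi=\frac12\log\frac1{ab},\quad \kappa=\frac{\log(a/b)}{2\chi},\quad h=\frac12\log(NM),\quad
	\eta=\frac12\log\frac MN-\kappa h,\quad \lambda=\frac{\chi}{\log(1/c)}.
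\]
The first condition in \eqref{eq:hyp} gives $0<\kappa<1$ and $\lambda>1/(1-\kappa)$. The last one is equivalent to $\eta>0$. Define
\[
	\gamma=\frac{\log2}{\log(1/c)}+\frac{2\log(NM)}{\log(1/(ab))},\qquad
	\tau_*=\frac52\left(\frac{\pi^2\kappa^2\eta^4\lambda^{1/5}}{5\chi}\right)^{1/5}.
\]
Finally, for $\tau\ge0$ let $\varphi_\tau$ be a gauge function such that, for small $r$,
\[
	\varphi_\tau(r)=r^\gamma\exp\big(\tau\,\psi(\log(1/r))\big),\qquad\text{where }\ \psi(u)=u^{1/5}(\log u)^{2/5}.
\]

\begin{theorem}\label{thm:main}
	Assume \eqref{eq:hyp} and let $K$ be the sponge generated by \eqref{eq:boxes}.
	\begin{enumerate}[(i)]
		\item If $0\le\tau<\tau_*$, then $\calH^{\varphi_\tau}(K)=0$.
		\item If $\tau>\tau_*$, then $\calH^{\varphi_\tau}$ is not $\sigma$-finite on $K$.
		\item We have $\dimH K=\gamma$ and $\calH^\gamma(K)=0$. In particular, \eqref{eq:A} fails.
	\end{enumerate}
\end{theorem}

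Taking products gives counterexamples for all $d\ge3$ (Example \ref{ex:high}), so by \cite{QiuWang1} the plane is the only case in which \eqref{eq:A} always holds. Das and Simmons \cite{DasSimmons} found sponges with no invariant measure of full dimension. That phenomenon plays no role here, since the measure of maximal entropy on $K$ has full dimension (Remark \ref{rmk:mme}). Note also that our critical gauge is larger than $r^\gamma$, whereas the gauges found by Peres \cite{Peres} for carpets are smaller.

The construction starts from two ideas in \cite{Feng}. The first is that in three dimensions the irregularities of the fibres in two directions can cancel, so that the measure of maximal entropy has full dimension although the fibres are not uniform. The second is to write the logarithm of its density on approximate cubes as a sum of independent variables over moving windows, and to study that sum probabilistically. In \cite{Feng} the windows at level $k$ have length comparable to $k$. We arrange the cancellation between two directions with \emph{equal} Lyapunov exponents. What survives is the increment $Y(k)$ of a simple random walk over a short window, whose length is proportional to the height of the walk itself; see Lemma \ref{lem:cubes}. A carpet gains infinite measure from points along which the window sums stay negative. Here Young's inequality shows that there are no such points (Lemma \ref{lem:young}).

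It remains to compare two losses. If the walk stays at height about $R$ up to time $k$, then $Y$ reaches values of order $\sqrt{R\log k}$. Keeping the walk below height $R$ costs a factor $\exp(-\pi^2k/(8R^2))$. The two exponents balance at order $\psi(k)$, and Propositions \ref{prop:upper} and \ref{prop:lower} make this precise. Their proofs combine the block method for small deviations \cite{Chung,Mogulskii} with estimates for increments in the style of \cite{CsorgoRevesz}. As in \cite{Peres}, the upper bound sorts the points by the growth of their window sums, and the lower bound uses a non-stationary measure.

Our second result shows that no other choice of gauge repairs the situation.

\begin{theorem}\label{thm:nogauge}
	The sponges in Theorem \ref{thm:main} do not satisfy \eqref{eq:B}.
\end{theorem}

The proof follows the approach of \cite{Feng}. Translation invariance restricts the possible Hausdorff measures, an argument already used in \cite{LalleyGatzouras,Peres}, and the central limit theorem excludes those that remain. By Theorem \ref{thm:nogauge}, $\calH^{\varphi_{\tau_*}}(K)$ is $0$ or $\infty$. We do not decide which, and we do not give a criterion for \eqref{eq:A} among all Bara\'nski sponges.

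Section \ref{sec:prelim} reduces the geometry to a random walk, and Section \ref{sec:window} collects the deterministic properties of $Y$. Part (i) of Theorem \ref{thm:main} is proved in Section \ref{sec:upper}, and parts (ii) and (iii) in Section \ref{sec:lower}. Theorem \ref{thm:nogauge} is proved in Section \ref{sec:nogauge}. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

We first describe the horizontal fibres of $K$, then its approximate cubes, and then recall some estimates for the simple random walk. The data in \eqref{eq:hyp} and \eqref{eq:boxes} are fixed until Section \ref{sec:examples}. The notation $f\lesssim g$ means that $f/g$ is bounded above by a constant depending only on fixed parameters, and $f\approx g$ means $f\lesssim g\lesssim f$.

\subsection{Sign sequence and fibre}
Let $\Omega=\{-1,+1\}^{\N}$. For $\omega\in\Omega$ write $\omega|n=\omega_1\cdots\omega_n$, and let $[\omega|n]$ be the corresponding cylinder. Let $\calF_n$ be the $\sigma$-algebra generated by these cylinders. Denote by $\PP$ the uniform Bernoulli measure on $\Omega$ and by $\EE$ its expectation.

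Put $S(0)=0$ and $S(n)=\omega_1+\dots+\omega_n$, and extend $S$ linearly between the integers. The functions
\[
	U(t)=t-\kappa S(t),\qquad V(t)=t+\kappa S(t)
\]
have slopes $1\pm\kappa$, so they are increasing homeomorphisms of $[0,\infty)$. Let $T_1=U^{-1}$ and $T_2=V^{-1}$. Thus
\begin{equation}\label{eq:T}
	T_1(u)=u+\kappa S(T_1(u)),\qquad T_2(u)=u-\kappa S(T_2(u)).
\end{equation}
The \emph{window sum} is
\[
	Y(u)=S(T_1(u))-S(T_2(u)),\qquad u\ge0.
\]
It is Lipschitz with constant $2/(1-\kappa)$. Replacing $\omega$ by $-\omega$ interchanges $T_1$ and $T_2$ and leaves $Y$ unchanged.

Define the \emph{basic intervals} of $\omega$ as follows. The only one of level $0$ is $[0,1]$. Those of level $n$ are obtained by placing a rescaled copy of $\calI_{\omega_n}$ in each one of level $n-1$. Let $X_\omega$ be the limit set. Using $H_{\omega_n}$ instead of $\calI_{\omega_n}$, we get nested intervals $H(\omega|n)$ of length $c^n$, which shrink to a point $z(\omega)$. By \eqref{eq:boxes},
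\[
	K=\bigcup_{\omega\in\Omega}X_\omega\times X_{-\omega}\times\{z(\omega)\}.
\]
For $F\subset\Omega$, let $K(F)$ be the same union taken over $\omega\in F$. We have
\[
	a=e^{-\chi(1-\kappa)},\quad b=e^{-\chi(1+\kappa)},\quad N=e^{h(1-\kappa)-\eta},\quad M=e^{h(1+\kappa)+\eta}.
\]
Consequently, at level $n$,
\begin{equation}\label{eq:basic}
	\begin{aligned}
		\omega&\text{ has }e^{hU(n)-\eta S(n)}\text{ basic intervals, each of length }e^{-\chi U(n)},\\
		-\omega&\text{ has }e^{hV(n)+\eta S(n)}\text{ basic intervals, each of length }e^{-\chi V(n)}.
	\end{aligned}
\end{equation}

\subsection{Approximate cube}
For $k\in\N$ put $r_k=e^{-\chi k}$ and $n_k=\lceil\lambda k\rceil$. A \emph{$k$-cube over $\omega|n_k$} is a box $I\times I'\times H(\omega|n_k)$, where $I$ is a basic interval of $\omega$ of level $\lceil T_1(k)\rceil$ and $I'$ is a basic interval of $-\omega$ of level $\lceil T_2(k)\rceil$. Since $T_i(k)\le k/(1-\kappa)\le n_k$, these boxes and the number $Y(k)$ depend only on $\omega|n_k$.

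\begin{lemma}\label{lem:cubes}
	The $k$-cubes have sides in $[br_k,r_k]$, and distinct $k$-cubes are at distance $\gtrsim r_k$. The $k$-cubes over $\omega|n_k$ cover $K([\omega|n_k])$, and their number is
	\[
		\approx 2^{-n_k}\,r_k^{-\gamma}\,e^{-\eta Y(k)}.
	\]
\end{lemma}

\begin{proof}
	Both $U(\lceil T_1(k)\rceil)$ and $V(\lceil T_2(k)\rceil)$ lie in $[k,k+1+\kappa]$, and $c^{\lambda k}=r_k$. This gives the side lengths. The separation holds because the intervals of $\calI_{+1}\cup\calI_{-1}$ are disjoint and $c<1/2$. The covering property is clear. By \eqref{eq:basic}, the number of cubes is
	\[
		\approx e^{hk-\eta S(T_1(k))}\,e^{hk+\eta S(T_2(k))}=e^{2hk-\eta Y(k)}.
	\]
	Finally, $\gamma\chi=\lambda\log2+2h$, so $e^{2hk}\approx2^{-n_k}r_k^{-\gamma}$.
\end{proof}

The next lemma is the form in which we use covers and the mass distribution principle.

\begin{lemma}\label{lem:tools}
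	Let $\varphi$ be a gauge function.
	\begin{enumerate}[(i)]
		\item Let $F_k\in\calF_{n_k}$ for $k\in\N$. If
		\[
			\sum_k\varphi(r_k)\,r_k^{-\gamma}\,\EE\big[e^{-\eta Y(k)}\mathbf 1_{F_k}\big]<\infty,
		\]
		then $\calH^\varphi(K(\limsup_kF_k))=0$.
		\item Let $\QQ$ be a Borel probability measure on $\Omega$. If
		\[
			2^{n_k}\,\QQ[\omega|n_k]\,r_k^\gamma\,e^{\eta Y(k)}=o(\varphi(r_{k+1}))\quad\text{as }k\to\infty,
		\]
		uniformly in $\omega$, then $\calH^\varphi$ is not $\sigma$-finite on $K$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) Cut each $k$-cube into eight boxes of diameter less than $r_k$. By Lemma \ref{lem:cubes}, this covers $K(F_k)$ by $\lesssim r_k^{-\gamma}\EE[e^{-\eta Y(k)}\mathbf 1_{F_k}]$ sets. Take the union of these covers over $k\ge k_0$ and let $k_0\to\infty$.

	(ii) Let $\nu_\omega$ be the probability measure on $X_\omega$ which gives equal mass to basic intervals of equal level. Put $\nu=\int\nu_\omega\times\nu_{-\omega}\times\delta_{z(\omega)}\,d\QQ(\omega)$. All $k$-cubes $Q$ over $\omega|n_k$ have the same mass, so
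	\begin{equation}\label{eq:mass}
		\nu(Q)\approx2^{n_k}\,\QQ[\omega|n_k]\,r_k^\gamma\,e^{\eta Y(k)}.
	\end{equation}
	A set $E$ with diameter $|E|\in(r_{k+1},r_k]$ meets boundedly many $k$-cubes. Hence $\nu$ has no atoms, and $\nu(E)=o(\varphi(|E|))$ uniformly as $|E|\to0$. So every set of positive outer $\nu$-measure has infinite $\calH^\varphi$-measure.
\end{proof}

\begin{remark}\label{rmk:mme}
	For $\QQ=\PP$, the measure $\nu$ above is the self-affine measure with equal weights, that is, the measure of maximal entropy. Since $Y(k)/k\to0$ almost surely, \eqref{eq:mass} and the separation of the cubes show that its local dimension equals $\gamma$ almost everywhere.
\end{remark}

\subsection{Simple random walk}
The following estimates are classical.

\begin{lemma}\label{lem:walk}
	Under $\PP$ the walk $S$ has these properties.
	\begin{enumerate}[(i)]
		\item For $L\in\N$ and $y>0$, $\ \PP\{\max_{t\le L}|S(t)|\ge y\}\le2e^{-y^2/(2L)}$.
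		\item For every $\eps>0$ there is $\delta>0$ such that $\PP\{S(L)\ge y\}\ge\delta e^{-(1+\eps)y^2/(2L)}$ whenever $L\in\N$ and $0\le y\le\delta L$.
		\item There is an absolute constant $C_0\ge1$ such that for each $A\ge1$ and all sufficiently large $R$, with $L=\lceil AR^2\rceil$,
		\begin{gather*}
			\sup_{y\in\R}\PP\Big\{\max_{t\le L}|y+S(t)|\le R\Big\}\le C_0e^{-\pi^2A/8},\\
			\inf_{|y|\le R/2}\PP\Big\{\max_{t\le L}|y+S(t)|\le R,\ |y+S(L)|\le R/2\Big\}\ge C_0^{-1}e^{-\pi^2A/8}.
		\end{gather*}
	\end{enumerate}
\end{lemma}

Part (i) is Doob's inequality for the exponential martingale, and (ii) follows from Stirling's formula. Part (iii) follows from Donsker's theorem \cite{Durrett} and the eigenfunction expansion for Brownian motion killed outside $(-1,1)$, whose smallest eigenvalue is $\pi^2/8$. The uniformity in $y$ is obtained by passing to subsequences along which $y/R$ converges.

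\section{Some properties of the window sum}\label{sec:window}

The two lemmas in this section hold for every $\omega\in\Omega$. The first plays the role that McMullen's lemma on averages \cite{McMullen} plays for carpets.

\begin{lemma}\label{lem:young}
	For all $v>0$ we have $\int_0^vY(u)\,du\ge0$. In particular, $\limsup_{u\to\infty}Y(u)\ge0$.
\end{lemma}

\begin{proof}
	The map $g=V\circ U^{-1}$ is an increasing homeomorphism of $[0,\infty)$. By \eqref{eq:T},
	\[
		g(u)=u+2\kappa S(T_1(u)),\qquad g^{-1}(u)=u-2\kappa S(T_2(u)).
	\]
	Hence $2\kappa Y(u)=g(u)+g^{-1}(u)-2u$. Young's inequality gives $\int_0^vg+\int_0^vg^{-1}\ge v^2$, which is the claim.
\end{proof}

Expressions of the form $g+g^{-1}-2\,\mathrm{id}$ are familiar in statistics as Bahadur--Kiefer processes \cite{Kiefer}, and their integrals were studied by Vervaat \cite{Vervaat}. The second lemma turns a lower bound on $Y$ into a condition on one increment of $S$.

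\begin{lemma}\label{lem:window}
	Let $t\ge0$ and $W\ge0$, and suppose $y=S(t)\ne0$. Then
	\[
		Y(t+\kappa|y|)>W\quad\Longleftrightarrow\quad\sgn(y)\big(S(t+\kappa(2|y|+W))-y\big)>W.
	\]
\end{lemma}

\begin{proof}
	By symmetry assume $y>0$. Put $u=t+\kappa y$ and $t'=t+\kappa(2y+W)$. Then $T_2(u)=t$, and \eqref{eq:T} gives $T_1(u)=t+\kappa(2y+Y(u))$. So $Y(u)>W$ is equivalent to $T_1(u)>t'$. This means $U(t')<u$, that is, $S(t')>y+W$.
\end{proof}

We now fix the scales used in the next two sections. For $w,\xi>0$ and $t\ge2$ put
\[
	R_\xi(t)=\frac{\xi\,\psi(t)^2}{\log t}=\xi\,t^{2/5}(\log t)^{-1/5},\qquad
	\xi_w=\frac{5w^2}{8\kappa},\qquad
	\Phi(w)=\frac{5\pi^2}{8\xi_w^2}=\frac{8\pi^2\kappa^2}{5w^4}.
\]
The function $R_\xi$ is increasing. Direct computations give
\begin{gather}
	\frac{w^2\psi(t)^2}{4\kappa R_\xi(t)}=\frac{2\xi_w}{5\xi}\log t,\label{eq:exponent}\\
	\int_2^n\frac{dt}{R_\xi(t)^2}=\Big(\frac5{\xi^2}+o(1)\Big)\psi(n)\quad\text{as }n\to\infty,\label{eq:integral}\\
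	\chi^{1/5}\tau_*=\min_{w>0}\big(\eta w+\lambda^{1/5}\Phi(w)\big).\label{eq:min}
\end{gather}
We shall also use
\begin{equation}\label{eq:gauge}
	\varphi_\tau(r_k)=r_k^\gamma\exp\big((\chi^{1/5}\tau+o(1))\psi(k)\big),\qquad\psi(n_k)=(\lambda^{1/5}+o(1))\psi(k).
\end{equation}

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:upper}

For $w>0$ and $n\ge4$ define
\[
	E_n(w)=\big\{\omega\colon Y(u)\le w\psi(u)\text{ whenever }\sqrt n\le u\le n-\kappa|S(n)|\big\}.
\]
For such $u$ we have $T_1(u),T_2(u)\le n$, so $E_n(w)\in\calF_n$. The main step is to bound its probability.

\begin{proposition}\label{prop:upper}
	For every $w>0$, $\ \displaystyle\limsup_{n\to\infty}\frac{\log\PP(E_n(w))}{\psi(n)}\le-\Phi(w)$.
\end{proposition}

Fix $w>0$, $\xi>\xi_w$ and $A\ge1$. For an integer $t\ge2$ write $y=S(t)$ and $W=w\psi(t+\kappa|y|)$, and call $[t,t+\kappa(2|y|+W)]$ the \emph{window} of $t$. We say that $t$ is \emph{bad} if $y\ne0$ and the increment of $\sgn(y)S$ over this window exceeds $W$. By Lemma \ref{lem:window},
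\begin{equation}\label{eq:bad}
	t\text{ is bad}\quad\Longrightarrow\quad Y(u)>w\psi(u)\ \text{ for }u=t+\kappa|S(t)|.
\end{equation}
For a large integer $s$ put
\[
	R=R_\xi(s),\qquad\ell=\lceil R^2/\log s\rceil,\qquad s'=s+\lceil AR^2\rceil+\ell.
\]
Let $G_s\in\calF_{s'}$ be the event that $|S|\le s^{7/10}$ on $[s,s']$ and that no bad time has its window inside $[s,s']$.

\begin{lemma}\label{lem:block}
	For all sufficiently large $s$, $\ \PP(G_s\mid\calF_s)\le2C_0e^{-\pi^2A/8}$.
\end{lemma}

\begin{proof}
	Let $t_0$ be the first integer $t\ge s$ with $|S(t)|\ge R$. By Lemma \ref{lem:walk}(iii), the conditional probability that $t_0>s+\lceil AR^2\rceil$ is at most $C_0e^{-\pi^2A/8}$. Now condition on the walk up to time $t_0$, and assume that $t_0\le s+\lceil AR^2\rceil$. We may also assume that $y_0=|S(t_0)|\le s^{7/10}$, since otherwise $G_s$ fails. It suffices to show that $G_s$ then has probability $o(1)$ as $s\to\infty$. All estimates below are uniform in $t_0$ and $y_0$.

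	Put $q=\lfloor\ell/(3y_0)\rfloor$ and $t_i=t_0+3iy_0$ for $0\le i\le q$. These times lie in $[s,s']$. Call $t_i$ \emph{close} if $|S(t_i)-S(t_0)|\le R(\log s)^{-1/4}$. By Lemma \ref{lem:walk}(i), all of them are close with probability $1-o(1)$.

	Suppose that $i<q$ and $t_i$ is close. Then $|S(t_i)|=(1+o(1))y_0$. Since $s'/s\to1$, the threshold at $t_i$ is $W=(w+o(1))\psi(s)=o(y_0)$. So the window of $t_i$ has length $(2\kappa+o(1))y_0$ and ends before $t_{i+1}$. Fix $\beta$ with $2\xi_w/(5\xi)<\beta<2/5$. By Lemma \ref{lem:walk}(ii) and \eqref{eq:exponent}, the probability that $t_i$ is bad, given the walk up to time $t_i$, is at least
	\[
		p=\delta s^{-\beta R/y_0},
	\]
	where $\delta>0$ does not depend on $s$. Hence the probability that $t_0,\dots,t_{q-1}$ are all close and none is bad is at most $(1-p)^q\le e^{-pq}$.

	It remains to check that $pq\to\infty$. We have $R=s^{2/5+o(1)}$ and
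	\[
		pq\gtrsim\frac{R^2}{y_0\log s}\,s^{-\beta R/y_0}.
	\]
	If $R\le y_0\le5R$, the right side is at least $s^{2/5-\beta-o(1)}$. If $5R<y_0\le s^{7/10}$, it is at least $s^{1/10-2/25-o(1)}$. Both bounds tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
	Fix $0<\theta<1/2$. Let $D_n$ be the event that $|S|\le n^{2/3}$ on $[0,n]$. By Lemma \ref{lem:walk}(i), $\PP(\Omega\setminus D_n)\le2\exp(-n^{1/3}/2)$. This is negligible, because $\psi(n)=o(n^{1/3})$.

	Put $s_0=\lceil\theta n\rceil$ and $s_{j+1}=s_j'$. Let $J$ be the largest index with $s_J\le(1-\theta)n$. The integral of $R_\xi^{-2}$ over each $[s_j,s_{j+1}]$ is $A+o(1)$. So \eqref{eq:integral} gives
	\[
		J=\Big(\frac{5}{A\xi^2}\big((1-\theta)^{1/5}-\theta^{1/5}\big)+o(1)\Big)\psi(n).
	\]
	Let $n$ be large and $\omega\in E_n(w)\cap D_n$. For $t\in[s_0,s_J]$, the number $t+\kappa|S(t)|$ lies in $[\sqrt n,n-\kappa|S(n)|]$. By \eqref{eq:bad}, no such $t$ is bad. Also $n^{2/3}\le s_0^{7/10}$. Hence $\omega\in G_{s_j}$ for all $j<J$, and Lemma \ref{lem:block} yields
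	\[
		\PP(E_n(w)\cap D_n)\le\big(2C_0e^{-\pi^2A/8}\big)^J.
	\]
	Take logarithms, divide by $\psi(n)$ and let $n\to\infty$. Then let $A\to\infty$, $\theta\to0$ and $\xi\to\xi_w$. The bound tends to $-5\pi^2/(8\xi_w^2)=-\Phi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
	Put $\Lambda(\omega)=\limsup_{u\to\infty}Y(u)/\psi(u)$. By Lemma \ref{lem:young}, $\Lambda(\omega)\in[0,\infty]$ for \emph{every} $\omega$. Since $Y$ is Lipschitz, the upper limit may be taken along the integers. Choose $\eps>0$ with $\chi^{1/5}\tau+3\eta\eps<\chi^{1/5}\tau_*$. Then $\Omega$ is the union of the countably many sets
	\[
		\Omega_w=\{w-\eps\le\Lambda<w\},\quad w\in\{\eps,2\eps,\dots\},\qquad\text{and}\qquad\Omega_\infty=\{\Lambda=\infty\}.
	\]
	We show that the part of $K$ over each of them is $\calH^{\varphi_\tau}$-null.

	For $w<\infty$ let
	\[
		F_k=E_{n_k}(w)\cap\{Y(k)\ge(w-2\eps)\psi(k)\}\in\calF_{n_k}.
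	\]
	A sequence in $\Omega_w$ belongs to $E_n(w)$ for all large $n$, so $\Omega_w\subset\limsup_kF_k$. By Proposition \ref{prop:upper} and \eqref{eq:gauge},
	\begin{multline*}
		\varphi_\tau(r_k)\,r_k^{-\gamma}\,\EE\big[e^{-\eta Y(k)}\mathbf 1_{F_k}\big]\\
		\le\exp\Big(\big(\chi^{1/5}\tau+2\eta\eps-\eta w-\lambda^{1/5}\Phi(w)+o(1)\big)\psi(k)\Big).
	\end{multline*}
	By \eqref{eq:min}, this is at most $e^{-\eta\eps\psi(k)}$ for large $k$, which is summable. Lemma \ref{lem:tools}(i) gives $\calH^{\varphi_\tau}(K(\Omega_w))=0$.

	For $\Omega_\infty$, take instead $F_k=\{\eta Y(k)\ge(\chi^{1/5}\tau+1)\psi(k)\}$. Then $\Omega_\infty\subset\limsup_kF_k$, and the $k$-th term in Lemma \ref{lem:tools}(i) is at most $e^{-(1+o(1))\psi(k)}$. So $\calH^{\varphi_\tau}(K(\Omega_\infty))=0$ as well.
\end{proof}

\section{Proof of (ii) and (iii) in Theorem \ref{thm:main}}\label{sec:lower}

We construct a measure on $\Omega$ which keeps $Y$ small at the cost given by Proposition \ref{prop:upper}.

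\begin{proposition}\label{prop:lower}
	Let $w,\eps>0$. There are a Borel probability measure $\QQ$ on $\Omega$ and a number $u_0$ such that, for all $\omega$ in the support of $\QQ$, all real $u\ge u_0$ and all integers $n\ge u_0$,
	\[
		Y(u)\le w\psi(u)\qquad\text{and}\qquad\QQ[\omega|n]\le2^{-n}\exp\big((\Phi(w)+\eps)\psi(n)\big).
	\]
\end{proposition}

\begin{proof}
	Choose $w_1<w$, $\xi<\xi_{w_1}$ and $A\ge1$ such that
	\begin{equation}\label{eq:choice}
		\Big(\frac{\pi^2}8+\frac{\log(2C_0)}A\Big)\frac5{\xi^2}<\Phi(w)+\eps.
	\end{equation}
	Let $s_0$ be a large even integer. Put $R_j=R_\xi(s_j)$ and $s_{j+1}=s_j+\lceil AR_j^2\rceil$. Let $B_j$ be the event that the following hold on the block $[s_j,s_{j+1}]$.
	\begin{enumerate}[(a)]
		\item $|S|\le R_j$ throughout the block, and $|S(s_{j+1})|\le R_j/2$.
		\item $|S(t)-S(t')|\le w_1\psi(s_j)$ for all $t,t'$ in the block with $|t-t'|\le2\kappa R_j$.
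		\item $|S(t)-S(e)|\le w\psi(s_j)/3$ whenever $e$ is an endpoint of the block and $t$ is a point of the block with $|t-e|\le3R_j$.
	\end{enumerate}
	We claim that, if $s_0$ is large enough, then for all $j\ge0$
	\begin{equation}\label{eq:Bj}
		\PP(B_j\mid\calF_{s_j})\ge(2C_0)^{-1}e^{-\pi^2A/8}\quad\text{on }\{|S(s_j)|\le R_j/2\}.
	\end{equation}
	By Lemma \ref{lem:walk}(iii), it suffices to show that (b) and (c) fail with probability $o(1)$ as $s_j\to\infty$. For (c) this follows from Lemma \ref{lem:walk}(i), since $\psi(s_j)^2/R_j\to\infty$.

	For (b), choose $0<\theta<1$ so small that both
	\[
		\beta_1=\frac{w_1^2}{2\theta\xi}\qquad\text{and}\qquad\beta_2=\frac{(1-\theta)^2w_1^2}{2(2\kappa+\theta^3)\xi}
	\]
	exceed $2/5$. This is possible because $\beta_2\to2\xi_{w_1}/(5\xi)$ as $\theta\to0$. Starting from $s_j$, mark the points of the block at spacing $\lfloor\theta^3R_j\rfloor$. There are $O(R_j)=O(s_j^{2/5})$ marks. Suppose (b) fails for $t<t'$, and let $t''$ be the last mark not exceeding $t$. Then either
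	\[
		|S(t)-S(t'')|>\theta w_1\psi(s_j)\quad\text{with }t-t''\le\theta^3R_j,
	\]
	or
	\[
		|S(t')-S(t'')|>(1-\theta)w_1\psi(s_j)\quad\text{with }t'-t''\le(2\kappa+\theta^3)R_j.
	\]
	By Lemma \ref{lem:walk}(i) and a union bound over the marks, this has probability at most $s_j^{2/5-\beta_1+o(1)}+s_j^{2/5-\beta_2+o(1)}=o(1)$. This proves \eqref{eq:Bj}.

	Now define $\QQ$. Let the first $s_0$ sign alternate deterministically, so that $S(s_0)=0$. Given $\omega|s_j$, choose the signs in the next block according to $\PP$ conditioned on $\omega|s_j$ and on $B_j$. By (a) we have $|S(s_{j+1})|\le R_{j+1}/2$, so \eqref{eq:Bj} applies at every step. For $s_j<n\le s_{j+1}$ it gives
	\[
		\QQ[\omega|n]\le2^{s_0-n}\big(2C_0e^{\pi^2A/8}\big)^{j+1}.
	\]
	By \eqref{eq:integral}, $j+1=(5/(A\xi^2)+o(1))\psi(n)$. Together with \eqref{eq:choice}, this proves the bound on $\QQ[\omega|n]$.

	Finally, let $\omega$ be in the support of $\QQ$ and let $u$ be large. By (a) and \eqref{eq:T}, both $T_1(u)$ and $T_2(u)$ equal $u+O(R_\xi(u))$. So they lie in the same block or in adjacent blocks, whose endpoints are $(1+o(1))u$. Moreover,
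	\[
		|T_1(u)-T_2(u)|=\kappa|S(T_1(u))+S(T_2(u))|.
	\]
	If both times lie in the $j$-th block, their distance is at most $2\kappa R_j$, and (b) gives $Y(u)\le w_1\psi(s_j)$. If they lie on different sides of $s_{j+1}$, their distance is at most $\kappa(R_j+R_{j+1})\le3R_j$, and (c) gives $Y(u)\le w(\psi(s_j)+\psi(s_{j+1}))/3$. In both cases $Y(u)\le w\psi(u)$ once $u$ exceeds a bound independent of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
	Let $\tau>\tau_*$. By \eqref{eq:min}, there are $w,\eps>0$ with
	\[
		\eta w+\lambda^{1/5}(\Phi(w)+\eps)<\chi^{1/5}\tau.
	\]
	Let $\QQ$ be given by Proposition \ref{prop:lower}. If $\QQ[\omega|n_k]>0$, then $\omega|n_k$ extends to a point of the support of $\QQ$. So for large $k$ and all $\omega$,
	\[
		2^{n_k}\,\QQ[\omega|n_k]\,e^{\eta Y(k)}\le\exp\big((\Phi(w)+\eps)\psi(n_k)+\eta w\psi(k)\big).
	\]
	By \eqref{eq:gauge}, the right side is $o(r_k^{-\gamma}\varphi_\tau(r_{k+1}))$. Lemma \ref{lem:tools}(ii) now gives (ii).

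	For $\gamma'<\gamma$ we have $\varphi_\tau(r)\le r^{\gamma'}$ when $r$ is small, so (ii) implies $\dimH K\ge\gamma$. Part (i) with $\tau=0$ gives $\calH^\gamma(K)=0$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:nogauge}}\label{sec:nogauge}

Under any Bernoulli measure, the window sum is often of order at least $k^{1/4}$, which is much larger than $\psi(k)$. For $p\in[0,1]$, let $\PP_p$ be the Bernoulli measure on $\Omega$ which gives the sign $+1$ probability $p$.

\begin{lemma}\label{lem:clt}
	For every $p\in[0,1]$, $\ \liminf_{k\to\infty}\PP_p\{Y(k)>k^{1/4}\}>0$.
\end{lemma}

\begin{proof}
	If $v=2p-1\ne0$, then $S(t)/t\to v$ almost surely. By \eqref{eq:T},
	\[
		\frac{Y(k)}k\longrightarrow\frac v{1-\kappa v}-\frac v{1+\kappa v}=\frac{2\kappa v^2}{1-\kappa^2v^2}>0,
	\]
	so the probability tends to $1$.

	Let $p=1/2$, and put $t=T_2(k)$ and $y=S(t)$. Since $t=k-\kappa y$ and $V$ is increasing, $y\ge\sqrt k$ holds exactly when $S(k-\kappa\sqrt k)\ge\sqrt k$. By the central limit theorem, the probability of this event has a positive limit.

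	The integer $\lceil t\rceil$ is a stopping time, and the walk up to that time determines $t$ and $y$. Suppose $y\ge\sqrt k$, and put $L=\lfloor t+\kappa(2y+k^{1/4})\rfloor-\lceil t\rceil$. Then $L\ge\kappa\sqrt k$ for large $k$. By Lemma \ref{lem:window}, $Y(k)>k^{1/4}$ as soon as
	\[
		S(\lceil t\rceil+L)-S(\lceil t\rceil)\ge k^{1/4}+3.
	\]
	By the strong Markov property and Lemma \ref{lem:walk}(ii), the conditional probability of this is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogauge}]
	Suppose that $0<\calH^\varphi(K)<\infty$. Define a Borel probability measure on $\Omega$ by
	\[
		m(F)=\calH^\varphi(K(F))/\calH^\varphi(K).
	\]
	The set $K([\omega|n])$ is a disjoint union of $(NM)^n$ translates of
	\[
		\diag\big(e^{-\chi U(n)},e^{-\chi V(n)},c^n\big)K.
	\]
	Since $\calH^\varphi$ is translation invariant, $m[\omega|n]$ depends only on $n$ and $S(n)$. Thus $m$ is exchangeable. By de Finetti's theorem \cite{Durrett}, $m=\int\PP_p\,d\rho(p)$ for some probability measure $\rho$ on $[0,1]$.

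	Let $F_k=\{Y(k)>k^{1/4}\}\in\calF_{n_k}$. Lemma \ref{lem:clt} and Fatou's lemma give $\liminf_km(F_k)>0$. Hence $m(\limsup_jF_{k_j})>0$ for every sequence $k_j\to\infty$. By Lemma \ref{lem:tools}(i), the series
	\[
		\sum_j\varphi(r_{k_j})\,r_{k_j}^{-\gamma}\exp(-\eta k_j^{1/4})
	\]
	diverges for every increasing sequence $(k_j)$. This forces
	\[
		\varphi(r_k)\gtrsim r_k^\gamma\exp(\eta k^{1/4})\quad\text{for all large }k.
	\]
	Since $\varphi$ is increasing and $\psi(k)=o(k^{1/4})$, we get $\varphi(r)\ge\varphi_{2\tau_*}(r)$ for all small $r$. Then $\calH^\varphi(K)=\infty$ by Theorem \ref{thm:main}(ii), a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

We give a sponge with four maps, and then show that neither the Hausdorff dimension nor the ambient dimension is an obstruction.

\begin{example}\label{ex:four}
	Let $K\subset\R^3$ be the attractor of the maps sending $(x,y,z)$ to
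	\[
		\Big(\frac x4,\frac{y+4}8,\frac z3\Big),\quad\Big(\frac x4,\frac{y+7}8,\frac z3\Big),\quad
		\Big(\frac{x+4}8,\frac y4,\frac{z+2}3\Big),\quad\Big(\frac{x+7}8,\frac y4,\frac{z+2}3\Big).
	\]
	Here $N=1$, $M=2$ and $(a,b,c)=(\frac14,\frac18,\frac13)$, so \eqref{eq:hyp} holds. We have
	\[
		\chi=\tfrac52\log2,\qquad\kappa=\tfrac15,\qquad\eta=\tfrac25\log2,\qquad\lambda=\frac{5\log2}{2\log3}.
	\]
	By Theorem \ref{thm:main},
	\[
		\dimH K=\frac25+\frac{\log2}{\log3}\qquad\text{and}\qquad\calH^{\dimH K}(K)=0.
	\]
	The threshold is $\tau_*=0.49\ldots$
\end{example}

\begin{example}\label{ex:all}
	Every $\gamma\in(0,3)$ occurs in Theorem \ref{thm:main}. Put $s=\gamma/3$, and choose $s_1<s<s_2<1$ with $1/s_1+2/s_2=3/s$ and $s_2<2s_1$. Let
	\[
		M=N^2,\qquad a=N^{-1/s_1},\qquad b=N^{-2/s_2},\qquad c=2^{-1/s}.
	\]
	For large $N$ the conditions \eqref{eq:hyp} hold, and the sponge has dimension $s+2s=\gamma$.
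\end{example}

\begin{example}\label{ex:high}
	Let $d\ge4$ and let $K$ be as in Theorem \ref{thm:main}. Cutting each new coordinate into halves shows that $K'=K\times[0,1]^{d-3}$ is a Bara\'nski sponge. By the product inequality \cite{Falconer}, $\dimH K'\ge\gamma+d-3$. If $E\subset\R^3$ has diameter at most $r\le1$, then $E\times[0,1]^{d-3}$ is covered by $\lesssim r^{-(d-3)}$ sets of diameter $\lesssim r$. So $\calH^\gamma(K)=0$ implies $\calH^{\gamma+d-3}(K')=0$. Hence $\dimH K'=\gamma+d-3$, and \eqref{eq:A} fails for $K'$.
\end{example}

\end{document}
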